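\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,booktabs}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\Baire}{\IN^\IN}
\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\dN}{\mathsf{N}}
\newcommand{\dK}{\mathsf{K}}
\newcommand{\dM}{\mathsf{M}}
\newcommand{\dR}{\mathsf{R}}
\newcommand{\dP}{\mathsf{P}_+}
\newcommand{\Type}{\mathsf{Type}}
\newcommand{\Prop}{\mathsf{Prop}}
\newcommand{\munit}{\mathsf{unit}}
\newcommand{\mult}{\mathsf{mult}}
\newcommand{\lift}{\mathsf{lift}}
\newcommand{\pic}{\mathsf{picture}}
\newcommand{\iseq}{\mathsf{is\_equiv}}
\newcommand{\ctrue}{\mathsf{true}}
\newcommand{\cfalse}{\mathsf{false}}
\newcommand{\ctt}{\mathit{tt}}
\newcommand{\cff}{\mathit{ff}}
\newcommand{\up}[1]{\lceil #1\rceil}
\newcommand{\down}[1]{\lfloor #1\rfloor}
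\newcommand{\kneg}{\hat\neg}
\newcommand{\klor}{\mathbin{\hat\lor}}
\newcommand{\kland}{\mathbin{\hat\land}}
\newcommand{\all}[1]{\Pi(#1).\ }
\newcommand{\some}[1]{\Sigma(#1).\ }
\newcommand{\csome}[1]{\exists(#1).\ }

\newtheorem{lemma}{Lemma}
\newtheorem{metatheorem}{Metatheorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}

\title{A short soundness proof for axiomatic exact real number computation in constructive type theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Programs that compute exactly with real numbers can be extracted from proofs in a type theory where reals, partial tests and nondeterminism are given by axioms.
For the programs to be correct, the axioms have to be realizable.
Kone\v{c}n\'y, Park and Thies established this for their axiomatization by a case-by-case verification in assemblies over Kleene's second algebra.

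We give a simpler proof for the same model by sorting the 62 axioms according to the program that realizes them.
Forty have a realizer that depends only on the shape of their type, five are realized by the identity, eight by one parallel search, and one by iteration.
The remaining eight restate that the assembly of reals is effective.
The proof covers the whole axiomatization, including the coherence condition of nondeterministic dependent choice.
\end{abstract}

\tableofcontents

\section{Introduction}

In exact real computation a program handles a real number as a single value, from which approximations of any accuracy can be requested.
There is no rounding to account for, but a comparison of two equal numbers does not terminate.
Programs therefore branch by running several tests at once and following one that succeeds.
Which one they follow can depend on how the input is represented, so the computation is nondeterministic \cite{Luc77,Wei00}.

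One way to certify such programs is to extract them from constructive proofs, as in \cite{BS16,BT21}.
Kone\v{c}n\'y, Park and Thies \cite{KPT21,KPT22a,KPT22b} do so in a dependent type theory with axioms for a type $\dK$ of Kleeneans, a nondeterminism monad $\dM$ and a type $\dR$ of reals.
Their approach rests on a soundness theorem \cite[Metatheorem~1]{KPT22a}: the standard realizability interpretation of type theory extends to these axioms.
Their proof follows the list of axioms, and the axioms added in \cite{KPT26} are likewise justified individually.
We know of no other proof.

In this work we prove the same theorem, for the same interpretation and every effective assembly of reals, with fewer separate arguments.

\subsection{Overview and main contributions}

To validate an axiom is to give an element of its type and a program that realizes this element.
The elements come from three classical structures: Kleene's three-valued logic, the nonempty power set and the field $\IR$.
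Very few programs are needed.
\begin{center}
\begin{tabular}{lp{0.50\textwidth}r}
\toprule
Realizer & Axioms & Number\\
\midrule
a constant & TT1--TT4, K1, K4, K8--K10, M1, M5--M15, R1, R8, R10--R26 & 40\\
the identity & M2--M4, M16, M18 & 5\\
parallel search & TT5, K2, K3, K5--K7, K11, M17 & 8\\
iteration & M19 & 1\\
given by effectivity & R2--R7, R9, R27 & 8\\
\bottomrule
\end{tabular}
\end{center}

The savings over \cite[Section~5]{KPT22a} are in the first three rows.
One induction on types supplies realizers for the classical laws, the order relation, the map from $\dM$ to the power-set monad and the inverse of its lifting.
One equation between sets of realizers gives the monad operations and both elimination principles.
One machine replaces the two machines for branching and selection, and it also gives the Kleene connectives and the Markov principle, which are not proved there.
Dependent choice is treated there in a single sentence; we prove it in full.

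The model is that of \cite{KPT22a}.
So are the observations that $\dM$ has the same underlying sets as the power-set monad, that $\dM$ vanishes under code extraction, and that dependent choice should be realized by recursion on realizers.
Admitting true statements without computational content as axioms is a standard device, used for real computation in \cite{BS16,BT21}; Lemma~\ref{l:nc} is a version of it for dependent types.
Dovetailing is also standard and appears in this setting in \cite{KPT26}.
Our contribution is the reduction of the whole theorem to these few arguments.

Section~\ref{s:background} fixes the base theory and its model, and Sections~\ref{s:nondet} and~\ref{s:reals} state the axioms, numbered as in \cite{KPT22a}.
The proof is Section~\ref{s:sound}.

\section{Background}\label{s:background}

Our metatheory is classical set theory with choice and a Grothendieck universe for each universe level of the type theory.
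Levels are not displayed.

\subsection{Computable analysis}

An \emph{assembly} $\bX$ consists of a set $|\bX|$ and a relation $\varphi\Vdash x$ between $\Baire$ and $|\bX|$ under which each $x$ has at least one \emph{realizer} $\varphi$.
It is \emph{trivial} if every $\varphi$ realizes every $x$.
We write $\mathbf 0$ and $\mathbf 1$ for the trivial assemblies with no element and with one element.

By a machine we mean a type-2 Turing machine.
A function $f$ between assemblies is \emph{computable} if a machine turns every realizer of any $x$ into a realizer of $f(x)$.
Let $\eta_\varphi$ be the partial continuous function on $\Baire$ with code $\varphi$.
We use the utm and smn theorems \cite[Section~2.3]{Wei00}: the map $(\varphi,\psi)\mapsto\eta_\varphi(\psi)$ is computable, and for each computable partial $F$ there is a total computable $c$ such that $\eta_{c(\varphi)}(\psi)=F(\varphi,\psi)$ whenever the right side is defined.

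The assembly $\bK$ of \emph{Kleeneans} has the elements $\cff,\bot,\ctt$.
The zero sequence $0^\omega$ realizes $\bot$.
A sequence realizes $\cff$ if its first nonzero entry is $1$, and $\ctt$ if that entry is $2$.

\begin{definition}\label{d:effective}
An assembly $\bR$ with underlying set $\IR$ is \emph{effective} if the following are computable:
\begin{enumerate}
\item $0$, $1$, addition, multiplication, negation, and inversion on $\IR\setminus\{0\}$;
\item the map to $\bK$ sending $(x,y)$ to $\ctt$, $\bot$, $\cff$ for $x<y$, $x=y$, $x>y$;
\item the map $(x_n)_n\mapsto x$, on sequences with $|x-x_n|\le 2^{-n}$ for all $n$.
\end{enumerate}
\end{definition}
The notion goes back to Hertling \cite{Her99}.
The Cauchy reals are the standard instance (Example~\ref{e:cauchy}).

\subsection{Type theory and realizability}\label{ss:tt}

The base theory is extensional dependent type theory with the types $\mathsf 0,\mathsf 1,\mathsf 2,\dN,\mathsf Z$, the formers $+,\Sigma,\Pi$, and universes $\Type$ and $\Prop$.
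A \emph{proposition} is a type in $\Prop$.
Equations are propositions, and propositions are closed under $\land$, $\to$, $\Pi$ and the classical connectives $\lor$ and $\exists$.
Like \cite{KPT22a}, we start from the standard model of this theory; see \cite{Str91,Hof95,Jac99,Bir00}.

\begin{fact}\label{f:base}
The base theory has an interpretation in which contexts denote assemblies, types denote families of assemblies, and terms denote computable sections, with the following properties.
\begin{enumerate}
\item Elements of $\Sigma$-types and sums are realized by pairs and by tagged realizers, and $\varphi$ realizes $n\in\sem\dN$ if $\varphi(0)=n$.
A code $\varphi$ realizes a dependent function $f$ if $\eta_\varphi(\psi)\Vdash f(x)$ whenever $\psi\Vdash x$.
A $\Pi$-type consists of the dependent functions that have a realizer.
\item $\Type$ denotes the trivial assembly of all small assemblies, and $\Prop$ denotes the trivial assembly on $\{\mathbf 0,\mathbf 1\}$.
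\item A proposition denotes $\mathbf 1$ if it is classically true and $\mathbf 0$ otherwise.
Here equality is equality of elements, and quantifiers range over underlying sets.
\end{enumerate}
\end{fact}

An axiom declares a constant of a closed type $T$.
It is \emph{valid} once the constant is assigned an element of $\sem T$ that has a computable realizer.
We often display only the type, and free variables are understood to be bound by $\Pi$.

We use three consequences of Fact~\ref{f:base} and the smn theorem.
First, a curried function has a computable realizer if a machine computes a realizer of its value from realizers of all its arguments.
Second, $0^\omega$ realizes every type and every proof, so machines need neither read nor compute these.
In particular, for a proposition $Q\,x$ we identify $\some{x:X}Q\,x$ with a subset of $\sem X$ carrying the inherited realizers.
Third, from an interleaving of realizers $\varphi_n\Vdash x_n\in\sem{P\,n}$ we can compute a realizer of $(x_n)_n$.
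By countable choice, therefore,
\begin{equation}\label{eq:seq}
\text{every sequence of elements $x_n\in\sem{P\,n}$ lies in $\sem{\all{n:\dN}P\,n}$.}
\end{equation}

The first five axioms are logical.
In them $P$ and $Q$ are propositions or families of propositions, and $f,g$ in TT4 are dependent functions.
\begin{align*}
&P\lor\neg P \tag{TT1}\\
&(P\leftrightarrow Q)\to P=Q \tag{TT2}\\
&\big(\all{n:\dN}\csome{x:X}P\,n\,x\big)\to\csome{f:\dN\to X}\all{n:\dN}P\,n\,(f\,n) \tag{TT3}\\
&\big(\all{x:X}f\,x=g\,x\big)\to f=g \tag{TT4}\\
&\big(\all{n:\dN}P\,n+\neg P\,n\big)\to\big(\csome{n:\dN}P\,n\big)\to\some{n:\dN}P\,n \tag{TT5}
\end{align*}

\section{Nondeterminism}\label{s:nondet}

\subsection{Axioms for Kleeneans}

Write $\up x$ for $x=\ctrue$ and $\down x$ for $x=\cfalse$.
\begin{align*}
&\dK:\Type,\quad \ctrue:\dK,\quad \cfalse:\dK,\quad \ctrue\ne\cfalse \tag{K1--K4}\\
&\kneg:\dK\to\dK,\quad {\klor}:\dK\to\dK\to\dK,\quad {\kland}:\dK\to\dK\to\dK \tag{K5--K7}\\
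&\up{\kneg x}=\down x,\quad \down{\kneg x}=\up x \tag{K8}\\
&\up{x\kland y}=(\up x\land\up y),\quad \down{x\kland y}=(\down x\lor\down y) \tag{K9}\\
&\up{x\klor y}=(\up x\lor\up y),\quad \down{x\klor y}=(\down x\land\down y) \tag{K10}\\
&(\up x\lor\down x)\to\up x+\down x \tag{K11}
\end{align*}

\subsection{Axioms for the nondeterminism monad}

The first group declares a monad.
\begin{align*}
&\dM:\Type\to\Type,\quad \munit:X\to\dM X \tag{M1, M2}\\
&\mult:\dM(\dM X)\to\dM X,\quad \lift:(X\to Y)\to\dM X\to\dM Y \tag{M3, M4}\\
&\lift\,f\,(\munit\,x)=\munit\,(f\,x) \tag{M5}\\
&\mult\,(\lift\,(\lift\,f)\,z)=\lift\,f\,(\mult\,z) \tag{M6}\\
&\mult\,(\munit\,s)=s,\quad \mult\,(\lift\,\munit\,s)=s \tag{M7, M8}\\
&\mult\,(\mult\,w)=\mult\,(\lift\,\mult\,w) \tag{M9}
\end{align*}

The second group compares it with the type of classical nonempty subsets,
\[
\dP X:\equiv\some{S:X\to\Prop}\csome{x:X}S\,x .
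\]
Singleton, union and image are definable on this type, and we call them $\munit^+$, $\mult^+$ and $\lift^+$.
For $f:X\to Y$ let
\[
\iseq\,f:\equiv\some{g:Y\to X}\big(\all{x:X}g\,(f\,x)=x\big)\land\all{y:Y}f\,(g\,y)=y .
\]
The axioms are
\begin{align*}
&\pic:\dM X\to\dP X \tag{M10}\\
&(\lift^+f)\circ\pic=\pic\circ(\lift\,f) \tag{M11}\\
&\pic\,s=\pic\,t\to s=t \tag{M12}\\
&\pic\circ\munit=\munit^+ \tag{M13}\\
&\pic\circ\mult=\mult^+\circ\pic\circ(\lift\,\pic) \tag{M14}\\
&\iseq\,\big(\lift^+\pic:\dP(\dM X)\to\dP(\dP X)\big). \tag{M15}
\end{align*}

The third group says how nondeterministic values are inspected, produced and eliminated.
\begin{align*}
&\all{s:\dM X}\dM\,\some{x:X}\pi_1(\pic\,s)\,x \tag{M16}\\
&\all{x,y:\dK}(\up x\lor\up y)\to\dM(\up x+\up y) \tag{M17}\\
&\big(\all{x,y:X}x=y\big)\to\iseq\,(\munit:X\to\dM X) \tag{M18}
\end{align*}

\subsection{Nondeterministic dependent choice}

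Let $P:\dN\to\Type$ and $R:\all{n:\dN}P\,n\to P\,(n+1)\to\Prop$.
Suppose we are given an initial value $s_0:\dM(P\,0)$ and a step function
\[
f:\all{n:\dN}\all{x:P\,n}\dM\,\some{y:P\,(n+1)}R\,n\,x\,y .
\]
Define $s_n:\dM(P\,n)$ by primitive recursion, and define the type of paths:
\begin{align*}
s_{n+1}&:\equiv\mult\,\big(\lift\,(\lambda x.\ \lift\,\pi_1\,(f\,n\,x))\,s_n\big),\\
\mathsf{Path}&:\equiv\some{g:\all{n:\dN}P\,n}\all{m:\dN}R\,m\,(g\,m)\,(g\,(m+1)).
\end{align*}
The axiom provides a nondeterministic path, subject to the \emph{coherence condition} that its $n$-th coordinate is $s_n$:
\[
\some{G:\dM\,\mathsf{Path}}\big(\lambda n.\ \lift\,(\lambda g.\ g\,n)\,(\lift\,\pi_1\,G)\big)=(\lambda n.\ s_n). \tag{M19}
\]

\section{Real Numbers and Limits}\label{s:reals}

The reals come with field operations and a semi-decidable order.
\begin{align*}
&\dR:\Type,\quad 0:\dR,\quad 1:\dR \tag{R1--R3}\\
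&{+}:\dR\to\dR\to\dR,\quad {\times}:\dR\to\dR\to\dR,\quad {-}:\dR\to\dR \tag{R4--R6}\\
&{/}:\all{x:\dR}x\ne0\to\dR,\quad {<}:\dR\to\dR\to\Prop \tag{R7, R8}\\
&\all{x,y:\dR}\some{t:\dK}(x<y)=\up t \tag{R9}
\end{align*}
Axioms R10--R26 are propositions.
R10--R19 are the field laws.
R20--R25 say that $0<1$, that $x<y\lor x=y\lor y<x$, and that $<$ is asymmetric, transitive, and preserved by addition and by multiplication with a positive number.
R26 is the Archimedean property $0<x\to\csome{n:\dN}2^{-n}<x$.

The last axiom is completeness.
For $f:\dN\to\dR$, with $|a|\le b$ short for $-b\le a\le b$, it reads
\begin{multline*}
\big(\all{n,m:\dN}|f\,n-f\,m|\le2^{-n}+2^{-m}\big)\\
\to\some{x:\dR}\all{n:\dN}|x-f\,n|\le2^{-n}. \tag{R27}
\end{multline*}

\begin{remark}
We have given the variables in M7, M8, M12, M16 and R27 the bindings that make the formulas of \cite{KPT22a} well typed.
The initial value in M19 is implicit there; ours may be nondeterministic, which includes the case $s_0=\munit\,x_0$.
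The hypothesis of R27 is printed there with the bound $2^{-n-m}$.
We use the larger bound of \cite{KPT26}, so our axiom implies the printed one.
\end{remark}

\section{Soundness by Realizability}\label{s:sound}

Fix an effective assembly $\bR$.
The types and operations are interpreted as follows.
\begin{itemize}
\item $\dR$ denotes $\bR$, with the usual operations and order.
\item $\dK$ denotes $\bK$, and $\ctrue,\cfalse$ denote $\ctt,\cff$.
For the order $\cff<\bot<\ctt$, the connectives $\kneg,\klor,\kland$ denote reversal, maximum and minimum.
\item $\dM$ sends $\bX$ to the assembly $\bM\bX$ of nonempty subsets of $|\bX|$, where a set is realized by the realizers of its members.
Writing $\|a\|$ for the set of realizers of $a$, this is
\begin{equation}\label{eq:M}
\|S\|=\bigcup_{x\in S}\|x\| .
\end{equation}
The constants $\munit,\mult,\lift$ denote singleton, union and image.
\end{itemize}

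\subsection{Axioms without computational content}

\begin{definition}
The \emph{non-computational} types are generated as follows.
$\Type$, $\Prop$ and all propositions are non-computational.
If $B$ is non-computational, then so are $\all{x:A}B$ for any type $A$ and $\some{x:B}Q$ for any proposition $Q$.
\end{definition}

\begin{lemma}\label{l:nc}
For each non-computational type $B$ there is a computable $u_B\in\Baire$ that realizes every element of $\sem B$, for all values of the free variables.
Moreover, $\sem{\all{x:A}B}$ contains all dependent functions.
\end{lemma}
\begin{proof}
We use induction on $B$.
In the base cases take $0^\omega$.
For $\some{x:B}Q$ take the pair of $u_B$ and $0^\omega$.
For $\all{x:A}B$ take a computable code of the constant map with value $u_B$; it realizes every dependent function.
\end{proof}

An axiom of non-computational type is thus valid as soon as we name an element of that type.
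The type $\dP X$ is non-computational, and by the lemma its elements are all the nonempty subsets of $|\sem X|$.
These are also the elements of $\sem{\dM X}$, so we let $\pic$ denote the identity.

The forty axioms in the first row of the table are all non-computational.
For M10 and M15 this is because $\pic$ and the required inverse take values in a type $\dP Y$.
We have named elements for K1, M1, M10, R1 and R8.
In M15 the map is the image under the identity, which is its own inverse.
The others are propositions, so by Fact~\ref{f:base} they only have to be true.
\begin{itemize}
\item TT1, TT2 and TT4 hold in classical set theory, and TT3 follows from countable choice and \eqref{eq:seq}.
\item K4 holds as $\ctt\ne\cff$, and K8--K10 say when a reversal, minimum or maximum is an endpoint of the chain $\cff<\bot<\ctt$.
\item M5--M9 are the usual identities for singletons, unions and images.
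\item M11--M14 hold because $\pic$ is the identity and the two monads have the same operations.
\item R10--R26 hold because $\IR$ is an Archimedean ordered field.
\end{itemize}

\subsection{Axioms realized by the identity}

\begin{lemma}\label{l:id}
M2--M4, M16 and M18 are valid.
\end{lemma}
\begin{proof}
In each case \eqref{eq:M} shows that the input realizer is already an output realizer.
The equation $\|\{x\}\|=\|x\|$ gives M2.
Read backwards it gives M18, since every nonempty subset of a subsingleton is a singleton.
The equation $\|\bigcup\mathcal S\|=\bigcup_{S\in\mathcal S}\|S\|=\|\mathcal S\|$ gives M3.
A realizer of $f$ maps each $\|x\|$ into $\|f(x)\|$, hence $\|S\|$ into $\|f[S]\|$, which gives M4.
For M16 send $S$ to itself, regarded as a subset of the subassembly $\{x\mid x\in S\}$.
\end{proof}

\subsection{Axioms realized by parallel search}

A sequence of \emph{tests} on an assembly is a sequence of predicates $T_0,T_1,\dots$ for which some machine, given $n$ and a realizer of $a$, halts exactly if $T_n(a)$ holds.
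We pad finite sequences with tests that never hold.

\begin{lemma}\label{l:search}
For any sequence of tests there is a machine that, on a realizer of $a$, prints $0^\omega$ if no $T_n(a)$ holds.
Otherwise it prints $0^k(n+1)^\omega$ for some $k$ and some $n$ with $T_n(a)$.
\end{lemma}
\begin{proof}
In round $k$, run the first $k$ tests for $k$ steps each.
If none halts, print $0$ and go to the next round.
Otherwise take the least $n$ whose test halted and print $n+1$ forever.
\end{proof}

The output can be used in two ways.
For two mutually exclusive tests it realizes a Kleenean: $\cff$ if $T_0(a)$, $\ctt$ if $T_1(a)$, and $\bot$ otherwise.
If some test is known to hold, its first nonzero entry yields an index $n$ with $T_n(a)$.

\begin{lemma}\label{l:K}
K2, K3, K5--K7, K11, M17 and TT5 are valid.
\end{lemma}
\begin{proof}
We test $\up x$ or $\down x$ by waiting for the first nonzero entry of a realizer of $x$.
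A conjunction of tests is run in sequence and a disjunction in parallel.
Apply Lemma~\ref{l:search} to the following tests.
\begin{center}
\begin{tabular}{llll}
\toprule
Axiom & $T_0$ & $T_1$ & Output used as\\
\midrule
K2 & never & always & Kleenean\\
K3 & always & never & Kleenean\\
K5 & $\up x$ & $\down x$ & Kleenean\\
K6 & $\down x\land\down y$ & $\up x\lor\up y$ & Kleenean\\
K7 & $\down x\lor\down y$ & $\up x\land\up y$ & Kleenean\\
K11 & $\up x$ & $\down x$ & index\\
M17 & $\up x$ & $\up y$ & index\\
TT5 & \multicolumn{2}{l}{$T_n$: $n$ is least with $P\,n$} & index\\
\bottomrule
\end{tabular}
\end{center}
The first five rows compute the assigned Kleeneans.
In TT5 the tests are decided by the realizer of the first premise.
In the last three rows the propositional premise ensures that some test holds.
For K11 and TT5 only one test holds, so the index is a function of the arguments, and it is the required summand or witness.
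For M17 we take as value the set of \emph{all} elements of $\sem{\up x+\up y}$.
This set depends only on $x$ and $y$, and by \eqref{eq:M} any index found gives a realizer of it.
\end{proof}

\subsection{Dependent choice by iteration}

\begin{lemma}\label{l:dc}
M19 is valid.
\end{lemma}
\begin{proof}
In the model, $s_0$ is a nonempty set, each $f\,n\,x$ is a nonempty set of elements $y$ with $R\,n\,x\,y$, and $s_{n+1}=\bigcup_{x\in s_n}f\,n\,x$.
Call a finite or infinite sequence $x_0,x_1,\dots$ a \emph{run} if $x_0\in s_0$ and $x_{n+1}\in f\,n\,x_n$ at each step.
Let $G$ be the set of all infinite runs.
By \eqref{eq:seq} it is a subset of $\sem{\mathsf{Path}}$.

By induction, $s_n$ is the set of last entries of runs $x_0,\dots,x_n$.
Every finite run extends to an infinite one, because the sets $f\,n\,x$ are nonempty.
Hence $G$ is nonempty and $\{g(n)\mid g\in G\}=s_n$ for every $n$.
This is the coherence condition.

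Given realizers $\varphi_0$ of $s_0$ and $\psi$ of $f$, compute $\varphi_{n+1}$ by applying $\psi$ to the realizer $n^\omega$ of $n$, and the result to $\varphi_n$.
By \eqref{eq:M}, $\varphi_0$ realizes some $x_0\in s_0$.
If $\varphi_n$ realizes $x_n$, then $\varphi_{n+1}$ is defined and realizes $f\,n\,x_n$, so it realizes some $x_{n+1}\in f\,n\,x_n$.
Choosing these elements successively gives a run $g\in G$ with $\varphi_n\Vdash g(n)$ for all $n$.
From $(\varphi_n)_n$ we compute a realizer of $g$, and by \eqref{eq:M} it realizes $G$.
The choices enter only this verification, not the machine.
\end{proof}

\subsection{Real numbers and the soundness theorem}

R2--R7 are item 1 of Definition~\ref{d:effective}.
In R7 the argument of type $x\ne0$ exists only for nonzero $x$, so nothing is required of the machine at $0$.
Item 2 provides the witness for R9.
A sequence satisfying the hypothesis of R27 has a limit $x\in\IR$, and letting $m\to\infty$ gives $|x-f\,n|\le2^{-n}$.
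So item 3 computes the witness for R27.
This completes the list of axioms.

\begin{metatheorem}\label{t:sound}
For every effective assembly $\bR$, the interpretation of Fact~\ref{f:base} extends to the theory with the axioms TT1--TT5, K1--K11, M1--M19 and R1--R27, with $\dK,\dM,\dR$ denoting $\bK,\bM,\bR$.
Every closed term denotes an element with a computable realizer.

In particular, the theory is consistent, and for predicates $P,Q$ a closed term of type
\[
\all{x:A}P\,x\to\dM\,\some{y:B}Q\,x\,y
\]
yields a machine that turns each realizer of an $x$ with $P\,x$ into a realizer of some $y$ with $Q\,x\,y$.
\end{metatheorem}
\begin{proof}
Take the axioms in the order listed.
The type of each mentions only earlier constants, and we have assigned to each an element with a computable realizer.
A derivation uses finitely many instances of the axioms, so it is a derivation of the base theory in a context of variables standing for them.
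Evaluating its interpretation at the assigned elements gives the extension, and a closed term receives a computable realizer.
Since $\sem{\mathsf 0}$ is empty, no closed term has type $\mathsf 0$.
The last claim follows from \eqref{eq:M}.
\end{proof}

The existence of an effective assembly is well known \cite[Chapter~4]{Wei00}.
It also follows from the search already used.

\begin{example}\label{e:cauchy}
Let $x\in\IR$ be realized by the codes of rational sequences $(q_n)_n$ with $|x-q_n|\le2^{-n}$, and let $I,J,J'$ range over nonempty open intervals with rational endpoints.
We test $x\in I$ by searching for an $n$ with $[q_n-2^{-n},q_n+2^{-n}]\subseteq I$.
Conversely, a real-valued function $F$ is computable if the conditions $F(a)\in I$ form a sequence of tests.
Indeed, Lemma~\ref{l:search} finds an interval of length $2^{-n}$ containing $F(a)$, and its midpoint serves as the $n$-th approximation.

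Constants are immediate.
By continuity, $x+y\in I$ if and only if $x\in J$ and $y\in J'$ for some $J,J'$ with $J+J'\subseteq I$, and this inclusion is decidable.
The same argument covers multiplication, negation and inversion, the last with $0\notin\overline J$.
Next, $x<y$ if and only if $x\in J$ and $y\in J'$ for some $J$ lying to the left of $J'$, so the tests $y<x$ and $x<y$ give item 2.
Finally, the limit in item 3 lies in $(p,q)$ if and only if $p+2^{-n}<x_n<q-2^{-n}$ for some $n$.
Hence this assembly is effective.
\end{example}

\section{Conclusion and Future Work}

We have proved the soundness theorem of \cite{KPT22a} from the standard model of type theory and the definition of an effective assembly.
Apart from the operations on reals, the only programs involved are constants, the identity, one search and one iteration.

The same arguments accommodate extensions.
Any further proposition true in the model can be added by Lemma~\ref{l:nc}, and the countable disjunction and countable selection axioms of \cite{KPT26} are instances of Lemma~\ref{l:search}.
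The rule for importing classical results in \cite[Section~6]{KPT22a} is a separate extension, outside the statement of the metatheorem, and we have not considered it.
A natural next step would be to check the soundness proof itself in a proof assistant.

\end{document}
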